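\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fkF}{\mathfrak{F}}
\newcommand{\fkI}{\mathfrak{I}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{On ordinary and cycle-preserving patterns in involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Hamaker and Troyka determined the involutions and matchings for which ordinary pattern avoidance agrees with its cycle-preserving version. Their proof relies on the Marcus--Tardos theorem. We give a direct proof in which one implication is an explicit example and the other is a comparison of two integers. We then prove by hand the two conjectures of McGovern that they settled by computer, and shorten the derivation of their enumerative formulas.
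\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Write $\fkS_n$ for the permutations of $[n]$, $\fkI_n$ for the involutions among them and $\fkF_n$ for the involutions without fixed points, or \textbf{matchings}. We drop the subscript for the union over all $n$. To \textbf{standardize} a sequence of distinct numbers is to replace its $i$th smallest term by $i$ for each $i$. An \textbf{occurrence} of $\pi$ in $\kappa$ is a subsequence of $\kappa$ that standardizes to $\pi$. We say $\kappa$ \textbf{contains} $\pi$ if there is one, and \textbf{avoids} $\pi$ if not. The involutions and matchings avoiding all members of $\Pi\subseteq\fkS$ form the sets $\fkI_\fkS(\Pi)$ and $\fkF_\fkS(\Pi)$. The study of such sets goes back to Simion and Schmidt~\cite{SS}.

A second kind of containment keeps track of cycles. It has been studied for matchings by Jel\'inek~\cite{Jel}, and arises geometrically in work of McGovern~\cite{McG11,McG20} and of Hamaker, Marberg and Pawlowski~\cite{HMP}. Our notation is that of Fang, Hamaker and Troyka~\cite{FHT}.

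\begin{definition}
An involution $\kappa$ \textbf{$\fkI$-contains} $\tau$ if it can be reduced to $\tau$ by the following moves, standardizing after each:
\begin{enumerate}
\item delete a cycle, of length one or two;
\item contract a 2-cycle $(i,i+1)$ to a fixed point.
\end{enumerate}
Allowing only (1) gives \textbf{$\fkI'$-containment}, whose restriction to matchings is \textbf{$\fkF$-containment}. For $\cT\subseteq\fkI$ and $\cR\subseteq\fkF$, the corresponding sets of avoiders are $\fkI(\cT)$, $\fkI'(\cT)$ and $\fkF(\cR)$.
\end{definition}

Each move passes to a subsequence, so
\begin{equation}
\label{eq:easy}
\fkI_\fkS(\cT)\subseteq\fkI(\cT)\subseteq\fkI'(\cT)
\quad\mbox{and}\quad
\fkF_\fkS(\cR)\subseteq\fkF(\cR).
\end{equation}

\begin{example}[{\cite[Section 2]{McG11}}]
\label{ex:double}
The matching $65872143=(16)(25)(38)(47)$ contains $2143$. It does not $\fkF$-contain $2143$, since none of its cycles ends before another begins.
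\end{example}

There are two main results in~\cite{FHT}. The first, recalled as Theorem~\ref{t:basis}, bounds the size of basis elements; its proof is already immediate, and we claim no improvement on it. The second is our subject.

\begin{theorem}[{\cite[Theorem 2.3]{FHT}}]
\label{t:main}
For $\tau\in\fkI$ and $\rho\in\fkF$,
\[
\fkI(\tau)=\fkI_\fkS(\tau)\iff\tau\in\fkI(12),
\qquad
\fkF(\rho)=\fkF_\fkS(\rho)\iff\rho\in\fkF(2143).
\]
\end{theorem}

The only earlier proof we know is the original one. It obtains necessity by comparing a factorial lower bound with the exponential upper bound of Marcus and Tardos~\cite{MT}. We need no counting: the involution $\tau\ominus\tau$ lies in one set and not the other. Example~\ref{ex:double}, which also appears in~\cite{FHT}, is the case $\tau=2143$. For sufficiency we keep the idea from~\cite{FHT} of reflecting half of an occurrence. Their case analysis on where the occurrence lies relative to the diagonal becomes a single inequality.

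The principal application in~\cite{FHT} is to two conjectures of McGovern, which say that equality holds in~\eqref{eq:easy} for two explicit sets of patterns. There the basis bound reduces the conjectures to involutions of size at most $16$, of which there are more than $46$ million, and a computer checks these. We prove both conjectures as Theorem~\ref{t:mcgovern}, using neither the basis bound nor a computer.

Finally, we give a short proof of the enumeration for patterns of size three.

\begin{theorem}[{\cite[Theorem 1.4]{FHT}}]
\label{t:count}
For $n\ge1$,
\[
(a)\ |\fkI_n(321)|=\binom{n}{\lfloor n/2\rfloor},\qquad
(b)\ |\fkI_n(132)|=|\fkI_n(213)|=\sum_{k=0}^{\lfloor n/2\rfloor}\binom{n-k}{k}k!,
\]
\[
(c)\ |\fkI_n(123)|=\sum_{k=1}^n\left\lfloor\frac k2\right\rfloor!\,\left\lfloor\frac{n-k}2\right\rfloor!\,\binom{n-\lfloor k/2\rfloor-1}{n-k}.
\]
\end{theorem}

\noindent\textbf{Outline:} Section~\ref{sec:bases} contains the whole proof of Theorem~\ref{t:main}. McGovern's conjectures are treated in Section~\ref{sec:mcgovern} and Theorem~\ref{t:count} in Section~\ref{sec:enumeration}. Section~\ref{sec:future} records two questions we leave open. None of our proofs depends on a cited result.

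\section{Results on containment and bases}
\label{sec:bases}

The \textbf{arc} of a cycle $(a,b)$ with $a\le b$ is the real interval $[a,b]$. Thus a fixed point is both the left and the right endpoint of its arc.

Two disjoint arcs can be reduced to $12$ by deleting all other cycles and contracting, and no move separates two arcs that meet. Hence $\tau\in\fkI(12)$ if and only if its arcs pairwise meet. The same condition describes $\fkF(2143)$ among matchings. When it holds for $\tau\in\fkI_n$, every left endpoint is at most every right endpoint, and the two kinds are equally numerous. So, with $m=\lceil n/2\rceil$,
\begin{equation}
\label{eq:halves}
\mbox{the left endpoints are }1,\dots,m\mbox{ and the right endpoints are }n-m+1,\dots,n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\tau\in\fkI_n$. First suppose $\tau$ has two disjoint arcs. Let $\kappa=\tau\ominus\tau$ be the matching with cycles $(i,n+\tau(i))$ for $i\in[n]$. Its first $n$ entries form an occurrence of $\tau$. All its arcs contain $n+\frac12$, so it does not $\fkI$-contain $\tau$. Hence $\fkI(\tau)\ne\fkI_\fkS(\tau)$.

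Now suppose the arcs of $\tau$ pairwise meet. Let $\kappa\in\fkI$ have an occurrence of $\tau$, with positions $x_1<\dots<x_n$ and values $y_1<\dots<y_n$. Then
\begin{equation}
\label{eq:swap}
\kappa(x_i)=y_{\tau(i)}\quad\mbox{and}\quad\kappa(y_i)=x_{\tau(i)}\qquad(i\in[n]),
\end{equation}
the second equation following from the first since $\kappa$ and $\tau$ are involutions. By this symmetry between $x$ and $y$ we may assume $x_m\le y_m$. Delete all cycles of $\kappa$ except $(x_i,y_{\tau(i)})$ for $i\le m$. By~\eqref{eq:halves}, the remaining entries are
\[
x_1<\dots<x_m\le y_{n-m+1}<\dots<y_n.
\]
If $n$ is odd and the middle cycle $(x_m,y_m)$ is not a fixed point, contract it. Standardizing now turns each $(x_i,y_{\tau(i)})$ into $(i,\tau(i))$, so $\kappa$ $\fkI$-contains $\tau$. With~\eqref{eq:easy}, this gives $\fkI(\tau)=\fkI_\fkS(\tau)$.

The statement for matchings is proved too, because $\tau\ominus\tau$ is a matching and no contraction is used when $n$ is even.
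\end{proof}

The extension to sets of patterns is likewise independent of the Marcus--Tardos theorem.

\begin{corollary}[{\cite[Theorem 2.5]{FHT}}]
Let $\varnothing\ne\cT\subseteq\fkI$. The equality $\fkI(\cT)=\fkI_\fkS(\cT)$ holds if every member of $\cT$ is in $\fkI(12)$, and fails if none is. The same is true with $\fkF$ and $2143$ in place of $\fkI$ and $12$.
\end{corollary}

\begin{proof}
In the first case, intersect the equalities of Theorem~\ref{t:main}. In the second, $\tau\ominus\tau$ lies in $\fkI(\cT)\setminus\fkI_\fkS(\cT)$ for any $\tau\in\cT$. Both arguments apply to matchings.
\end{proof}

For completeness we recall the basis bound, with the argument of~\cite{FHT}. The \textbf{$\fkI$-basis} of $\fkI_\fkS(\Pi)$ consists of the involutions outside it that are minimal under $\fkI$-containment. The \textbf{$\fkF$-basis} of $\fkF_\fkS(\Pi)$ is defined in the same way.

\begin{theorem}[{\cite[Theorem 2.1]{FHT}}]
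\label{t:basis}
If all members of $\Pi\subseteq\fkS$ have size at most $n$, then all members of these two bases have size at most $2n$.
\end{theorem}

\begin{proof}
A basis element has an occurrence of some $\pi\in\Pi$. This occurrence involves at most $n$ cycles, and by minimality there are no others.
\end{proof}

\section{McGovern's conjectures by hand}
\label{sec:mcgovern}

We encode an involution by a \textbf{word}, giving each cycle a letter and writing that letter in the positions the cycle occupies, as in~\cite{JM}. For example, $426153=(14)(2)(36)(5)$ has word $abcadc$. McGovern's first set of patterns is
\begin{align*}
\Pi=\{&\ul{143}2\ul{5},\ \ul{2154}3,\ 3\ul{2154},\ \ul{154}32\ul{6},\ 1\ul{2435}6,\ \ul{3}5\ul{16}2\ul{4},\ \ul{1325}46,\ 4\ul{2}6\ul{153},\ \ul{1536}24,\ 35\ul{1426},\\
&1\ul{2435}76,\ 21\ul{3546}7,\ \ul{21}3\ul{76}54,\ 43\ul{21}5\ul{76},\ \ul{5276}143,\ 547\ul{2163},\ \ul{1657}324,\ 465\ul{1327},\\
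&\ul{5768}1324,\ \ul{6587}2143,\ \ul{1324}7856,\ 3412\ul{5768},\ 3\ul{41}27\ul{85}6,\ \ul{648}2\ul{7}153\},
\end{align*}
where we have underlined an occurrence of $2143$ or $1324$ in each member. His second set $\Pi'$ consists of seventeen matchings, which we sort into five groups and list above their words.
\[
\begin{array}{c|ccccc}
\mathrm{A}&65872143&57681324\\
&abcdbadc&abcdacbd\\ \hline
\mathrm{B}&64827153&54821763&63287154&53281764&43218765\\
&abcbdadc&abcbaddc&abbcdadc&abbcaddc&abbacddc\\ \hline
\mathrm{C}&21654387&21754836&21768435&36154287&46513287\\
&aabccbdd&aabccdbd&aabcdcbd&abaccbdd&abcacbdd\\ \hline
\mathrm{D}&351624\\
&abacbc\\ \hline
\mathrm{E}&34127856&34128765&43217856&21563487\\
&ababcdcd&ababcddc&abbacdcd&aabcbcdd
\end{array}
\]

The orbits of the orthogonal and symplectic groups on the flag variety are indexed by involutions and matchings, respectively. Set $\cT=\Pi\cup\{2143,1324\}$. McGovern showed that $\fkI'(\cT)$ indexes the smooth orthogonal orbit closures~\cite{McG20}, and that $\fkF(\Pi')$ indexes the smooth, equivalently rationally smooth, symplectic ones~\cite{McG11}. He conjectured that ordinary avoidance gives the same sets.

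\begin{theorem}
\label{t:mcgovern}
With $\cT$ and $\Pi'$ as above,
\begin{enumerate}
\item $\fkI'(\cT)=\fkI(\cT)=\fkI_\fkS(\cT)=\fkI_\fkS(\{2143,1324\})$;
\item $\fkF(\Pi')=\fkF_\fkS(\Pi')$.
\end{enumerate}
\end{theorem}

This is~\cite[Corollary 3.4]{FHT}, apart from the last equality in (1), which the underlining proves.

The \textbf{points} of an involution $\kappa$ are the pairs $(x,y)$ with $y=\kappa(x)$. A point is \textbf{upper} if $x\le y$ and \textbf{lower} if $x\ge y$, and its arc is the one with endpoints $x$ and $y$. Points $(x,y)$ and $(x',y')$ with $x<x'$ form an \textbf{increasing pair} if $y<y'$ and an \textbf{inversion} otherwise. An inversion is \textbf{nested} if the arc of one point lies in the interior of the arc of the other. One arc \textbf{precedes} another if it has both the smaller left endpoint and the smaller right endpoint.

\begin{lemma}
\label{l:arcs}
Let $P=(x,y)$ and $Q=(x',y')$ be points of an involution with $x<x'$.
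\begin{enumerate}
\item[(a)] If $P,Q$ is an increasing pair, the arc of $P$ precedes that of $Q$. If moreover one point is upper and the other lower, the arcs are disjoint.
\item[(b)] If $P,Q$ is an inversion that is not nested, then $x<y$ and $x'>y'$.
\item[(c)] In a decreasing sequence of points, at most one consecutive pair is not nested.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Increasing both coordinates increases their minimum and maximum. In the second assertion the arcs are either $[x,y],[y',x']$ or $[y,x],[x',y']$.
(b) Otherwise $y'<y\le x<x'$ or $x<x'\le y'<y$, and the inversion is nested.
(c) The difference $y-x$ decreases along the sequence, and by (b) it changes sign at each pair that is not nested.
\end{proof}

Call an occurrence of $2143$ or $1324$ \textbf{nested} if all of its inversions are. By Lemma~\ref{l:arcs}(a), its arcs are then distinct and can be named $a,b,c,d$ so that
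\begin{equation}
\label{eq:orders}
\begin{gathered}
\mbox{the left endpoints come in the order $abcd$, and}\\
\mbox{the right endpoints in the order $badc$ for $2143$, or $acbd$ for $1324$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:mcgovern} (1)]
By~\eqref{eq:easy}, it suffices to show that $\kappa\in\fkI'(\cT)$ avoids $2143$ and $1324$. Suppose it has an occurrence of one of them. Since $\kappa\in\fkI'(2143)$, the arcs of any two 2-cycles meet.

Suppose an inversion of the occurrence is not nested. By Lemma~\ref{l:arcs}(b), it consists of an upper and a lower point, neither of them fixed. Each of the other two points forms an increasing pair with both. By Lemma~\ref{l:arcs}(a), its arc is disjoint from that of a 2-cycle, so it is a fixed point. For $2143$ this is impossible, as two fixed points never form an inversion. For $1324$ we get a 2-cycle between two fixed points, contrary to $\kappa\in\fkI'(1324)$.

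So the occurrence is nested. For $2143$, the arcs $a$ and $c$ are 2-cycles. For $1324$, the arc $b$ is a 2-cycle, so $a$ and $d$ are not both fixed; and if $c$ is fixed then $a$ and $d$ are disjoint, so one of them is fixed. This leaves nine choices for the set of fixed points. As the 2-cycles pairwise meet, each choice determines the word by~\eqref{eq:orders}. Here are the results, with $2143$ on the left and $1324$ on the right.
\[
\begin{array}[t]{c|l}
\mbox{fixed}&\mbox{involution}\\ \hline
\mbox{none}&abcdbadc=65872143\\
b&abcdadc=5276143\\
d&abcbadc=5472163\\
b,d&abcadc=426153
\end{array}
\qquad
\begin{array}[t]{c|l}
\mbox{fixed}&\mbox{involution}\\ \hline
\mbox{none}&abcdacbd=57681324\\
a&abcdcbd=1657324\\
d&abcacbd=4651327\\
a,c&abcdbd=153624\\
c,d&abacbd=351426
\end{array}
\]
All nine belong to $\Pi$, a contradiction.
\end{proof}

For matchings we use two symmetries, both of which preserve nested inversions. We may \textbf{reflect} an occurrence of an involution by exchanging its positions and values, as in~\eqref{eq:swap}. We may also \textbf{reverse} all words. This takes each involution to its reverse-complement and preserves each of the groups A--E. We write $\alpha\oplus\beta$ for the involution whose word is that of $\alpha$ followed by that of $\beta$ in new letters.

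\begin{proof}[Proof of Theorem~\ref{t:mcgovern} (2)]
Let $\kappa\in\fkF(\Pi')$. We first show that
\begin{equation}
\label{eq:nonest}
\kappa\mbox{ has no nested occurrence of $2143$ or $1324$.}
\end{equation}
Suppose it has one, and apply~\eqref{eq:orders}. For $2143$, the word of the four arcs is $ab\,w\,dc$, where $w$ is one of the six shuffles of $cd$ with $ba$. These are the words of $65872143$ and of group B. For $1324$, if $a$ meets $d$ the word is $abcdacbd$, in group A. If $a$ and $d$ are disjoint and $b$ meets both, these three arcs form $351624$. Otherwise, up to reversal, $a$ is disjoint from $b$. The word is then $aabc\,w\,d$ with $w\in\{cbd,cdb,dcb\}$, in group C. This proves~\eqref{eq:nonest}.

Now suppose $\kappa$ has an occurrence of $\pi\in\Pi'$. We find a contradiction for each group.

\smallskip\noindent\emph{Group A.} These patterns lie in $\fkF(2143)$, so $\kappa$ $\fkF$-contains $\pi$ by Theorem~\ref{t:main}.

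\smallskip\noindent\emph{Group B.} The entries of $\pi$ lettered $a,b$ form a decreasing sequence $p_1p_2p_3p_4$, and those lettered $c,d$ form a decreasing sequence $q_1q_2q_3q_4$. In all five patterns, $p_ip_{i+1}q_iq_{i+1}$ is an occurrence of $2143$ for $i=1,2,3$. By Lemma~\ref{l:arcs}(c), at most two of these three fail to be nested in $\kappa$, contradicting~\eqref{eq:nonest}.

\smallskip\noindent\emph{Group C.} Up to reversal, $\pi$ is $21\ul{654}387$, $21\ul{754}836$ or $21\ul{76}8\ul{43}5$. The first and the last consecutive pair of the underlined decreasing sequence are each the middle of an occurrence of $1324$. By Lemma~\ref{l:arcs}(c), one of the two pairs is nested in $\kappa$, contradicting~\eqref{eq:nonest}.

\smallskip\noindent\emph{Group D.} Write the occurrence of $351624$ as in~\eqref{eq:swap}. By~\eqref{eq:nonest} applied to the subsequence $3164$, one of the inversions $31$ and $64$ is not nested. Up to reversal it is $31$, whose arcs are then $[x_1,y_3]$ and $[y_1,x_3]$ by Lemma~\ref{l:arcs}(b). These arcs are equal or one precedes the other, so after reflecting we may assume $x_1\le y_1$ and $y_3\le x_3$. According as $y_4<x_5$ or not, we have
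\[
x_1<y_2<y_3<y_4<x_5<x_6\qquad\mbox{or}\qquad x_1<y_2<y_3<x_4<x_5<y_6.
\]
So the cycles $(x_1,y_3)$ and $(y_2,x_5)$, together with $(y_4,x_6)$ or $(x_4,y_6)$ respectively, form $351624$.

\smallskip\noindent\emph{Group E.} We begin with an observation. Suppose a summand $3412$ of $\pi$ has no nested inversion in $\kappa$. Call its points $(x_1,y_3)$, $(x_2,y_4)$, $(x_3,y_1)$, $(x_4,y_2)$. The first two are upper and the last two lower, by Lemma~\ref{l:arcs}(b). After reflecting the occurrence of $\pi$, we may assume $y_4\le x_4$. Since $[x_2,y_4]$ and $[y_2,x_4]$ are not nested, we get $x_2\le y_2<y_3$. Thus the two upper points give arcs $U=[x_1,y_3]$ and $V=[x_2,y_4]$ that form $3412$. Any point of a later summand has both coordinates greater than $y_4$, so its arc lies entirely to the right of $U$ and $V$.

Let $\pi$ be one of the first three patterns in the group. By~\eqref{eq:nonest}, one of its two summands has no nested inversion, and by Lemma~\ref{l:arcs}(c) that summand is not $4321$. Up to reversal, then, $\pi=3412\oplus\beta$ with $\beta\in\{3412,4321\}$, and the observation applies to the first summand. The cycles through the points of the second summand form a matching that contains $\beta$, hence $\fkF$-contains $\beta$ by Theorem~\ref{t:main}. Adding $U$ and $V$, we see that $\kappa$ $\fkF$-contains $\pi$.

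Finally, let $\pi=21\oplus3412\oplus21$. By~\eqref{eq:nonest}, the middle summand has no nested inversion, so the observation applies, and the outer summands are not both nested. Up to reversal the first is not, so it has both an upper and a lower point. By Lemma~\ref{l:arcs}(a), the arc of the lower one lies entirely to the left of $U$ and $V$. These three arcs and an arc from the last summand show that $\kappa$ $\fkF$-contains $\pi$.
\end{proof}

\section{Enumeration for patterns of size three}
\label{sec:enumeration}

The formula in Theorem~\ref{t:count}(a) is due to Simion and Schmidt~\cite{SS} for ordinary avoidance; we derive it from the bracketing of Greene and Kleitman~\cite{GK}. For (b) and (c) we use the decompositions of~\cite{FHT}. In (c), describing one part as the set of arcs through a single point replaces the proposition and two lemmas used there.

\begin{proof}[Proof of Theorem~\ref{t:count}]
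(a) An involution is in $\fkI(321)$ exactly when no arc lies inside another. Equivalently, no fixed point lies under a 2-cycle, and the $i$th 2-cycle to open is the $i$th to close. Such involutions correspond to words in brackets and dots in which the brackets are balanced and enclose no dot. Given any word of $n$ brackets, $\lfloor n/2\rfloor$ of them opening, replace its unmatched brackets by dots. This is a bijection onto the words just described. Indeed, unmatched closing brackets come before unmatched opening ones, so if there are $j$ matched pairs the inverse makes the last $\lfloor n/2\rfloor-j$ dots opening and the rest closing.

(b) An involution with $k$ 2-cycles is in $\fkI(132)$ exactly when no arc ends before a 2-cycle begins, that is, when the 2-cycles have left endpoints $1,\dots,k$. Their right endpoints can be chosen in $\binom{n-k}{k}k!$ ways. Reversal exchanges $132$ and $213$.

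(c) An involution is in $\fkI(123)$ exactly when it has no three pairwise disjoint arcs. Given such an involution, let $r$ be its smallest right endpoint. The arcs through $r$ occupy a set $I\supseteq[r]$, say of size $k$, and form some $\alpha\in\fkI_k(12)$. By~\eqref{eq:halves}, $r=\lfloor k/2\rfloor+1$. The other arcs lie to the right of the arc ending at $r$, so they pairwise meet and form some $\beta\in\fkI_{n-k}(12)$.

Conversely, let $k\in[n]$ and $r=\lfloor k/2\rfloor+1$. Place any $\alpha\in\fkI_k(12)$ on a $k$-set $I$ with $[r]\subseteq I\subseteq[n]$, and any $\beta\in\fkI_{n-k}(12)$ on its complement. Among any three arcs, two meet. By~\eqref{eq:halves}, the smallest right endpoint is $r$ and the arcs through $r$ are those of $\alpha$. So the constructions are inverse. There are $\binom{n-r}{n-k}$ choices for $I$, and $|\fkI_j(12)|=\lfloor j/2\rfloor!$ by~\eqref{eq:halves}. Now sum over $k$.
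\end{proof}

\section{Further directions}
\label{sec:future}

\subsection{Sets of patterns}
Problem 1.3 of~\cite{FHT} asks for all sets of patterns for which the two notions of avoidance agree. We have not solved it. Both parts of Theorem~\ref{t:mcgovern} begin from the absence of nested occurrences of $2143$ and $1324$, and one could look for further examples by excluding nested occurrences of other patterns.

\subsection{Rational smoothness}
McGovern has a similar conjecture for rational smoothness of orthogonal orbit closures; see~\cite[Section 3]{FHT}. Our proof of Theorem~\ref{t:mcgovern}(1) does not cover it, since disjoint 2-cycles are then allowed subject to a parity condition. Lemma~\ref{l:arcs} holds for all involutions, so it remains available in that setting.

\end{document}
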